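# Vanishing of the spectral base on subvarieties of locally symmetric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Liu and Mok proved that the Chen–Ngô spectral base of a compact irreducible quotient $X$ of a bounded symmetric domain of rank at least two is zero. We show that this is the codimension-zero case of a vanishing theorem for subvarieties, and that compactness of $X$ is unnecessary. For example, let $X$ be an $n$-dimensional quotient of the Siegel space of genus $g\ge3$. The spectral base vanishes on every generic compact submanifold of codimension less than $(n-2)/8$. It also vanishes on every compact submanifold with ample normal bundle and dimension greater than $n/2$, and this bound is optimal. The ergodic theory behind the known result is replaced by an o-minimal argument, which shows that a certain null foliation would have algebraic leaves.

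## 1. Introduction

Let $F$ be a holomorphic vector bundle on a complex manifold $Y$. A *spectral datum* for $F$ is a tuple $(s_1,\dots,s_r)$, with $s_k\in H^0(Y,\operatorname{Sym}^kF)$, such that at each point $y$ the $s_k(y)$ are the elementary symmetric functions of some $\alpha_1,\dots,\alpha_r\in F_y$, called the *roots*. The spectral data of length $r$ for $\Omega^1_Y$ form the *spectral base* $\mathcal S^r_Y$ of Chen and Ngô [CN]. We write $\mathcal S_Y=0$ if $\mathcal S^r_Y=\{0\}$ for all $r$.

Throughout, $\mathcal D$ is a bounded symmetric domain of dimension $n$ and rank at least $2$, and $G=\operatorname{Aut}(\mathcal D)^0$. We put $X=\Gamma\backslash\mathcal D$, where $\Gamma\subset\operatorname{Aut}(\mathcal D)$ is a torsion-free irreducible lattice, **not necessarily cocompact**.

### Previous results

Klingler [Kl] proved that, for certain compact $X$, there are no symmetric differentials of small degree. The strongest vanishing theorem for the spectral base that I know in this setting is the following.

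**Theorem** (He–Liu–Mok [HLM, Theorem 1.3]). *If $X$ is compact, then $\mathcal S_X=0$.*

The proof uses Mok's Finsler metric rigidity theorem [Mok04]. That theorem rests on ergodicity on $\Gamma\backslash G$, which is not available on a subvariety. Rapion [Ra], extending [Mok89], has since computed the augmented base loci of the logarithmic cotangent bundle of $X$ and of its exterior powers. Other recent work on the spectral base, such as [PW, HLZ], concerns surjectivity of the spectral morphism.

### New results

An *immersed subvariety* is an algebraic map $f:Y\to X$ with everywhere injective differential, where $Y$ is smooth, connected and quasi-projective. We write $d=\dim Y\ge1$ and $c=n-d$. The map need not be proper or injective.

We call $f$ *generic* if $f_*\pi_1(Y)\cap G$ is Zariski dense in $G$. This holds unless $f(Y)$ lies in a proper totally geodesic subvariety (see §5).

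Choose a smooth projective compactification of $Y$ with simple normal crossing boundary. Let $\delta$ be the norm, in a smooth metric, of the section defining the boundary. A function $\phi\ge0$ on $Y$ is *tame* if $\delta^\varepsilon\phi$ is bounded for every $\varepsilon>0$. This does not depend on the compactification, and it is preserved by algebraic pullback. A section or spectral datum is tame if its norms, in the metric induced from $X$, are tame. Tameness is automatic when $Y$ is projective.

Let $v\ne0$ be a tangent vector of $\mathcal D$. We use three integers, which depend only on the ranks of the components of $v$ (see §2.1):

- $q(v)$ is the dimension of the space of vectors having zero bisectional curvature with $v$;
- $m(v)$ is the dimension of the Peirce $2$-space of $v$;
- $t(v)$ is the number of irreducible factors of $\mathcal D$ in which $v$ has a nonzero component.

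Set
$$
d_0=\max_{\operatorname{rank}v=1}\bigl(n-q(v)\bigr),\qquad
c_0=\tfrac12\min_{v\ne0}\max\{q(v),\ m(v)+t(v)-2\}.
$$
Since $\mathcal D$ has rank at least $2$, we have $d_0<n$ and $c_0>0$. If $\mathcal D$ is irreducible, $q_k$ denotes the value of $q$ on vectors of rank $k$.

| $\mathcal D$ | $n$ | $d_0$ | lower bound for $c_0$ | $q_1-q_2$ |
|---|---|---|---|---|
| polydisc | $n$ | $1$ | $(n-1)/3$ | not defined |
| Siegel space of genus $g$ | $g(g+1)/2$ | $g$ | $(n-2)/8$ | $g-1$ |
| type $\mathrm I_{p,p}$ | $p^2$ | $2p-1$ | $(n-2)/8$ | $2p-3$ |

**Theorem A.** *Let $f:Y\to X$ be an immersed subvariety with $Y$ projective. Then $\mathcal S_Y=0$ in each of the following cases.*

1. *$f$ is generic and $c<c_0$.*
2. *$d>d_0$, and the normal bundle of $f$ is a direct sum of ample bundles, each of rank less than $d$.*

The theorem of He–Liu–Mok is the case $c=0$. Part (2) covers every $Y$ with ample normal bundle and $d>\max(d_0,n/2)$. It also covers every smooth complete intersection of ample divisors with $d>d_0$. For compact quotients of the polydisc, this means all smooth complete intersections other than curves.

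**Theorem B.** *Let $f:Y\to X$ be any immersed subvariety. Every tame spectral datum for $f^*\Omega^1_X$ is zero in each of the following cases.*

1. *$f$ is generic and $d>d_0$.*
2. *$\mathcal D$ is irreducible and $c<q_1-q_2$.*

This also contains the theorem of He–Liu–Mok. It applies to arbitrarily singular subvarieties, through their smooth loci.

**Theorem C.** *We have $\mathcal S_X=0$ whether or not $X$ is compact. No growth condition at infinity is needed.*

Theorem C is the part closest to existing methods, since Mok's rigidity theorems also treat non-uniform lattices. The main novelty is in Theorems A and B. Their sharpness is discussed in §7.

**Corollary D.** *Let $Y$ be as in Theorem A. Every Higgs bundle on $Y$ or on $X$ is nilpotent. Every reductive representation $\pi_1(Y)\to \mathrm{GL}_r(\mathbb C)$ is rigid, integral, and a complex direct factor of a $\mathbb Z$-variation of Hodge structure. Every reductive representation of $\pi_1(Y)$ over a non-archimedean local field has bounded image.*

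Indeed, the characteristic coefficients of a Higgs field form a spectral datum. By [HLM, Theorem 1.2], the assertions about representations hold on any projective manifold with $\mathcal S_Y=0$. Note that the varieties $Y$ have many symmetric differentials, because their cotangent bundles are big [BKT, Theorem 1.1].

**Sources of ideas.** Lemma 3.1 is a variant of Mok's integral formula. The use of a definable stabilizer in Theorem 3.2 is modelled on proofs of Ax–Schanuel theorems [MPT], although we need no point counting. The dimension count in Proposition 4.1 resembles those of Schneider [Sc] and Debarre [De] for projective spaces and abelian varieties. Lemma 4.2 is a Jordan algebra version of a theorem of Meshulam [Me], and uses the trace argument of [MOR]. Lemma 5.1 applies the Kawamata–Viehweg covering argument to Le Potier's theorem.

## 2. Preliminaries

Our hypotheses are preserved by finite étale covers, and spectral data pull back injectively. By Margulis' theorem $\Gamma$ is arithmetic, so we may assume that $\Gamma\subset G$ is neat. Write $G=\prod G_i$ as a product of simple adjoint groups. Since $\Gamma$ is irreducible, **each projection $\Gamma\to G_i$ is injective**.

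### 2.1. Tangent vectors

References for this subsection are [Mok89] and [Lo]. Let $\mathfrak g=\operatorname{Lie}G$. For $x\in\mathcal D$, let $Z_x\in\mathfrak g$ be the element inducing the complex structure at $x$. The eigenspaces of $\operatorname{ad}Z_x$ for the eigenvalues $i,0,-i$ give
$$
\mathfrak g_{\mathbb C}=\mathfrak p_x^+\oplus\mathfrak k_x\oplus\mathfrak p_x^- .
$$
The Hermitian form $h(a,b)=\operatorname{Killing}(a,\bar b)$ makes this sum orthogonal. It is positive on $\mathfrak p^\pm$ and negative on $\mathfrak k$. We give $\mathfrak k$ the norm defined by $-h$.

Both $\mathfrak p^-$ and $\mathfrak k\oplus\mathfrak p^-$ are holomorphic subbundles of $\mathcal D\times\mathfrak g_{\mathbb C}$, and
$$
T_{\mathcal D}=\mathfrak g_{\mathbb C}/(\mathfrak k\oplus\mathfrak p^-),\qquad \Omega^1_{\mathcal D}=\mathfrak p^-.
$$
We identify $T_x\mathcal D$ with $\mathfrak p_x^+$, with the invariant Kähler metric $h$. The curvature satisfies $h(R(\xi,\bar\xi)v,v)=-|[\bar\xi,v]|^2$. Hence
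$$
q(v)=\dim N_v,\qquad N_v=\{\xi\in\mathfrak p^+:[\bar\xi,v]=0\}.
$$

By invariance of the Killing form, $N_v$ is the orthogonal complement of $[\mathfrak k,v]$. So the orbit of $v$ under the complexified isotropy group $K_{\mathbb C}$ has codimension $q(v)$. There are finitely many orbits, and they are classified by the ranks of the components of $v$. The sum of these ranks is the *rank* of $v$. Each nonzero orbit defines a smooth subbundle of cones $\Sigma\subset T_X$, invariant under parallel transport, which we call a *stratum*.

The space $\mathfrak p^+$ is a Hermitian Jordan triple system, and every $v\neq0$ is $K_{\mathbb C}$-conjugate to a tripotent $e$. The Peirce $0$-space of $e$ is $N_e$. The Peirce $2$-space $J_e$ is a semisimple complex Jordan algebra with unit $e$, of dimension $m(v)$, with $t(v)$ simple summands. Its non-invertible elements have smaller rank than $e$.

For a vector of rank $k$, the values are as follows.

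- Polydisc: $m=t=k$ and $q=n-k$.
- Siegel space: $t=1$, $m=\binom{k+1}2$ and $q=\binom{g-k+1}2$.
- Type $\mathrm I_{p,p}$: $t=1$, $m=k^2$ and $q=(p-k)^2$.

In the first case $2q+(m+t-2)=2n-2$. In the other two cases $m+q\ge n/2$. This gives the table in §1.

### 2.2. The total space of the tangent bundle

Let
$$
\Phi:T_{\mathcal D}\longrightarrow\mathfrak g_{\mathbb C}
$$
send $v\in T_x\mathcal D$ to its representative in $\mathfrak p_x^+$. This map is real analytic and $G$-equivariant. It is not holomorphic, but **its fibres are complex analytic**. Indeed, $\Phi(x,v)=a$ is equivalent to the two holomorphic conditions
$$
\bar a\in\mathfrak p_x^-,\qquad v\equiv a \pmod{\mathfrak k_x\oplus\mathfrak p_x^-}.
$$

Using the connection, write a real tangent vector to the total space at $v$ as a pair $(\xi,\eta)\in\mathfrak p^+\oplus\mathfrak p^+$ of horizontal and vertical parts. Parallel transport along a geodesic is given by $\operatorname{Ad}\exp s(\xi+\bar\xi)$, and $[\xi,v]=0$. Therefore
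$$
d\Phi(\xi,\eta)=\eta+[\bar\xi,v]\ \in\ \mathfrak p^+\oplus\mathfrak k. \tag{1}
$$
Off the zero section we also have
$$
\partial\log|v|^2\,(\xi,\eta)=h(\eta,v)/|v|^2. \tag{2}
$$
Put $\Theta=i\partial\bar\partial\log|v|^2$. By the curvature formula, its Hermitian form is
$$
(\xi,\eta)\longmapsto \bigl(|\eta^\perp|^2+|[\bar\xi,v]|^2\bigr)/|v|^2, \tag{3}
$$
where $\eta^\perp$ is the component of $\eta$ orthogonal to $v$. In particular $\Theta\ge0$.

By (1) and (2), $\partial\log|v|^2$ is the pullback under $\Phi$ of $h(da,a)/h(a,a)$. Hence
$$
\Theta=\Phi^*\kappa \tag{4}
$$
for a smooth real $2$-form $\kappa$ on $\{a\in\mathfrak g_{\mathbb C}:h(a,a)>0\}$.

A stratum $\Sigma$ of codimension $q$ has dimension $2n-q$. By (3), the kernel of $\Theta|_\Sigma$ at $v$ is $N_v\oplus\mathbb Cv$. Thus
$$
\operatorname{rank}\Theta|_\Sigma=2n-2q-1. \tag{5}
$$

### 2.3. Growth at infinity

Let $X^*$ be the Baily–Borel compactification. It is normal and projective, and under our hypotheses $X^*\setminus X$ has codimension at least $2$ [BB]. Let $(\bar X,D)$ be a smooth projective toroidal compactification. We use two results of Mumford [Mu, Theorem 3.1 and Proposition 3.4].

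- In local frames of $T_{\bar X}(-\log D)$, the metric and its inverse grow at most like a power of $|\log\delta|$.
- A positive multiple of $K_{\bar X}+D$ is the pullback of a very ample line bundle on $X^*$.

Consequently, on any smooth variety mapping algebraically to $X$, a holomorphic section of a pulled-back tensor bundle is algebraic if and only if its norm is $O(\delta^{-M})$ for some $M$.

If $E\subset f^*T_X$ is an algebraic subbundle, then tame holomorphic sections of $\operatorname{Sym}^kE^*$ are algebraic, as one sees by evaluating on rational frames of $E$. The strata are also algebraic. Their closures are cut out by parallel subbundles of the bundles $\operatorname{Sym}^k\Omega^1_X$, and the orthogonal projectors onto these subbundles are bounded and holomorphic.

## 3. Subvarieties that stay away from the zero section

In this section $W$ is a smooth connected quasi-projective variety of dimension $\ell$. We are given an algebraic immersion
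$$
v:W\to T_X\setminus\{\text{zero section}\}\qquad\text{such that } 1/|v| \text{ is tame.}
$$
We write $\Theta$ also for its pullback to $W$. Let $\rho$ be its maximal rank, and let $W^0$ be the open set where this rank is attained. The complement of $W^0$ is a proper real analytic subset. Fix a compactification $\bar W$ with boundary function $\delta$, and a Kähler form $\omega$ on $\bar W$.

**Lemma 3.1.**

(a) *$\int_W\Theta^\rho\wedge\omega^{\ell-\rho}<\infty$.*

(b) *At a point of $W^0$, every tangent vector $(\xi,\eta)$ of $W$ in the kernel of $\Theta$ has $\eta=0$.*

*Proof.* The form $\theta=-i\partial\bar\partial\log\delta$ extends smoothly to $\bar W$. Fix a smooth convex function $\chi$ which is constant on $(-\infty,-1]$, is the identity on $[1,\infty)$, and has $\chi''(0)>0$. Then $0\le\chi'\le1$.

(a) By §2.3, for large $M$ the function $\psi=\log|v|^2+M\log\delta$ tends to $-\infty$ at the boundary. Choose $C>0$ with $C\omega\ge M\theta$. Then $C\omega+i\partial\bar\partial\psi\ge\Theta\ge0$. The form
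$$
C\omega+i\partial\bar\partial\chi(\psi+k)
$$
is therefore smooth and semipositive on $\bar W$. It is cohomologous to $C\omega$, and it dominates $\Theta$ on $\{\psi>1-k\}$. The integral of $\Theta^\rho\wedge\omega^{\ell-\rho}$ over this set is thus at most $C^\rho\int_{\bar W}\omega^\ell$. Let $k\to\infty$.

(b) We may assume $\rho<\ell$. Fix $w\in W^0$ and put
$$
u=\log|v(w)|^2-\log|v|^2,\qquad u_\varepsilon=u+\varepsilon\log\delta,\qquad \Psi=\Theta^\rho\wedge\omega^{\ell-\rho-1}.
$$
The form $\Psi$ is closed and positive, and $\Theta\wedge\Psi=0$. By tameness, $u_\varepsilon\to-\infty$ at the boundary, so $\chi(u_\varepsilon)$ is constant outside a compact set. Since $i\partial\bar\partial u_\varepsilon=-\Theta-\varepsilon\theta$, Stokes' theorem gives
$$
\int_W\chi''(u_\varepsilon)\,i\partial u_\varepsilon\wedge\bar\partial u_\varepsilon\wedge\Psi
=\varepsilon\int_W\chi'(u_\varepsilon)\,\theta\wedge\Psi .
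$$
The right side is $O(\varepsilon)$ by (a). By Fatou's lemma, $\chi''(u)\,i\partial u\wedge\bar\partial u\wedge\Psi$ vanishes identically.

At $w$ we have $\chi''(u)>0$. Diagonalizing $\Theta$ with respect to $\omega$ shows that $\partial u$ vanishes on $\ker\Theta_w$. A vector in this kernel has $\eta\in\mathbb Cv$ by (3), and $\eta\perp v$ by (2). So $\eta=0$. ∎

The next theorem takes the place of ergodicity.

**Theorem 3.2.** *If the image $\Delta$ of $\pi_1(W)$ in $\Gamma$ is Zariski dense in $G$, then $\rho=\ell$.*

*Proof.* Suppose that $j=\ell-\rho>0$. Let $\hat W\to W$ be the connected Galois cover with group $\Delta$, and let $\hat W^0$ be the preimage of $W^0$. The map $v$ lifts to an equivariant holomorphic immersion $\hat v:\hat W\to T_{\mathcal D}$. Put
$$
\varphi=\Phi\circ\hat v:\hat W\to\mathfrak g_{\mathbb C}.
$$
By (1), (3) and Lemma 3.1(b),
$$
\ker d\varphi=\ker\Theta\quad\text{on }\hat W^0. \tag{6}
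$$
So $\varphi$ has constant real rank $2\rho$ on $\hat W^0$. We will show that a general fibre of $\varphi$ has finite volume, and that this is impossible.

**Step 1: the infinitesimal stabilizer of the image is a proper ideal.** Define
$$
\mathfrak h=\{A\in\mathfrak g:\ [A,\varphi(w)]\in\operatorname{Im}d\varphi_w\ \text{ for all }w\in\hat W^0\}.
$$
It suffices to check this condition on a nonempty open subset of $\hat W^0$. Indeed, the condition
$$
\dim_{\mathbb R}\bigl(\operatorname{Im}d\varphi_w+\mathbb R[A,\varphi(w)]\bigr)\le2\rho
$$
defines a real analytic subset of the connected manifold $\hat W$.

The subspace $\mathfrak h$ is $\operatorname{Ad}\Delta$-invariant, so it is an ideal by Zariski density. Let $w\in\hat W^0$ lie over $x\in\mathcal D$. If $Z_x\in\mathfrak h$, then some tangent vector $(\xi,\eta)$ at $w$ satisfies
$$
\eta+[\bar\xi,v]=[Z_x,v]=iv .
$$
This forces $\eta=iv$ and $[\bar\xi,v]=0$. By (3) the vector lies in $\ker\Theta$, which contradicts Lemma 3.1(b).

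Hence $\mathfrak h\ne\mathfrak g$. After renumbering the simple factors, **$\mathfrak h$ projects to zero in $\operatorname{Lie}G_1$**.

**Step 2: a small piece of the image overlaps only finitely many of its translates.** By the constant rank theorem, there is a nonempty open set $U\subset\hat W^0$ which $\varphi$ maps submersively onto an embedded real analytic submanifold $P\subset\mathfrak g_{\mathbb C}$ of dimension $2\rho$. We choose $P$ to be the image of an open ball under an analytic embedding defined near the closed ball.

Then $P$ is definable in the o-minimal structure $\mathbb R_{\rm an}$ [DM]. The group $G\subset\mathrm{GL}(\mathfrak g)$ is semialgebraic. So the set
$$
S=\{g\in G:\dim(gP\cap P)=2\rho\}
$$
is definable. We claim that its projection to $G_1$ is finite.

If not, definable choice and cell decomposition give a definable $C^1$ curve $g:I\to S$ whose $G_1$-component has nowhere vanishing derivative. Consider the definable set
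$$
\{(s,a)\in I\times P:\ g(s)a\in P\}.
$$
All its fibres over $I$ have dimension $2\rho$. It therefore has dimension $2\rho+1$, and contains a nonempty open box $I'\times P'$.

Differentiate in $s$. For $s\in I'$, the vector field defined by $A=g'(s)g(s)^{-1}\in\mathfrak g$ is tangent to $P$ along the open subset $g(s)P'$ of $P$. By Step 1, $A\in\mathfrak h$. But $A$ has nonzero projection to $\operatorname{Lie}G_1$. This contradiction proves the claim.

Since $\Gamma\to G_1$ is injective, **$S\cap\Delta$ is finite**.

**Step 3: almost every fibre over $P$ has finite volume.** Let $\mathcal U\supset U$ be the open set of points of $\hat W^0$ having a neighbourhood that $\varphi$ maps into $P$. Then $\varphi:\mathcal U\to P$ is a submersion, and its fibres are complex manifolds of dimension $j$.

If $w$ and $\gamma w$ both lie in $\mathcal U$, with $\gamma\in\Delta$, then $\gamma\in S$. So the fibres of $\mathcal U\to W$ have at most $\#(S\cap\Delta)$ points. By (4), Fubini's theorem and Lemma 3.1(a),
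$$
\int_P\Bigl(\int_{\mathcal U\cap\varphi^{-1}(a)}\omega^j\Bigr)|\kappa^\rho|
=\int_{\mathcal U}\Theta^\rho\wedge\omega^j<\infty .
$$
The form $\kappa^\rho$ vanishes nowhere on $P$, since $\Theta^\rho$ vanishes nowhere on $U$. Thus $\mathcal U\cap\varphi^{-1}(a)$ has finite volume for almost every $a\in P$.

It remains to treat $B=\varphi^{-1}(P)\setminus\mathcal U$. This set has Lebesgue measure zero. Indeed, $\hat W\setminus\hat W^0$ is null, and so is the set of non-interior points of the locally closed real analytic set $\varphi^{-1}(P)$. On a compact set $K$, Eilenberg's inequality for Hausdorff measures [Fe, 2.10.25] gives
$$
\int_P^*\mathcal H^{2j}\bigl(B\cap K\cap\varphi^{-1}(a)\bigr)\,d\mathcal H^{2\rho}(a)\le C_K\,\mathcal H^{2\ell}(B\cap K)=0 .
$$
Hence, for almost every $a\in P$, the whole fibre $\varphi^{-1}(a)$ has finite $\mathcal H^{2j}$-measure.

Fix such an $a$. By §2.2 the fibre is a closed complex analytic subset of $\hat W$. It has dimension $j$ at its points in $U$. So it has an irreducible component $\Lambda$ of dimension $j$ and of finite $\omega$-volume.

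**Step 4: the contradiction.** Take concentric coordinate balls $V\Subset V'\Subset W$. Consider the sheets over $V'$ in which $\Lambda$ meets the preimage of $V$. By Lelong's lower bound for the volume of analytic sets, each of them contributes at least a fixed positive amount to the volume of $\Lambda$. So there are finitely many such sheets, and $\Lambda\to W$ is proper with finite fibres.

Its image $\Lambda'$ is thus an irreducible closed analytic subset of $W$ of finite volume. Bishop's theorem [Bi] says that a pure-dimensional analytic set of finite volume extends analytically across an analytic subset. So the closure of $\Lambda'$ in $\bar W$ is a projective variety.

It follows that every bounded holomorphic function on $\Lambda$ is constant. To see this, take the elementary symmetric functions of its values along the fibres of $\Lambda\to\Lambda'$. They are bounded and holomorphic outside a proper analytic subset of $\Lambda'$. By Riemann's extension theorem they extend to a resolution of the closure of $\Lambda'$, so they are constant.

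Since $\mathcal D$ is a bounded domain, $\Lambda$ lies over a single point $x\in\mathcal D$. The map $\Phi$ is injective on $T_x\mathcal D$, so $\hat v$ is constant on $\Lambda$. This is impossible, because $\hat v$ is an immersion and $j>0$. ∎

## 4. Proofs of Theorems A(1), B(1) and C

**Proposition 4.1.** *Let $f:Y\to X$ be a generic immersed subvariety of codimension $c$, and let $E\subset f^*T_X$ be an algebraic subbundle of corank $b$. Let $s$ be a tame holomorphic section of $\operatorname{Sym}^kE^*$, with $k\ge1$. Then, for $y$ in a dense Zariski open subset of $Y$,*
$$
s(v)=0\quad\text{for all }v\in E_y\text{ with }q(v)>b+c .
$$

*Proof.* There are finitely many strata, and each is stable under scaling. So it suffices to fix a stratum $\Sigma$, of codimension $q$, such that the algebraic set
$$
\{v\in E\cap f^*\Sigma:\ s(v)=1\}
$$
dominates $Y$, and to prove that $q\le b+c$.

Let $W$ be the smooth locus of a dominating irreducible component. The total space of $f^*T_X$ is smooth of dimension $2n-c$, so
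$$
\dim W\ge 2n-c-b-q-1 .
$$

We check the hypotheses of Theorem 3.2. The map $W\to T_X$ is an immersion with image in $\Sigma$. The function $1/|v|$ is tame, because $1=|s(v)|\le|s|\,|v|^k$. Finally, $W\to Y$ is a dominant morphism of smooth varieties, so the image of $\pi_1(W)$ has finite index in $\pi_1(Y)$. Its image in $G$ is therefore Zariski dense.

Theorem 3.2 and (5) give $\dim W\le2n-2q-1$. Comparing the two bounds gives $q\le b+c$. ∎

**Lemma 4.2.** *Let $E\subset\mathfrak p^+$ be a subspace of codimension $b$, and let $0\ne\alpha\in E^*$. There is $v\in E$ with $\alpha(v)=1$ and $m(v)+t(v)\le2b+2$.*

*Proof.* Choose $v\in E$ of minimal rank subject to $\alpha(v)=1$. Moving $(E,\alpha,v)$ by $K_{\mathbb C}$, we may assume that $v=e$ is a tripotent. Write $m=m(e)$ and $t=t(e)$. The subspace $L=J_e\cap\ker\alpha$ has dimension at least $m-b-1$.

Let $u\in L$. For every $z\in\mathbb C$ we have $\alpha(e-zu)=1$. By minimality of the rank, $e-zu$ is invertible in $J_e$. So $u$ is nilpotent.

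Let $e_1,\dots,e_t$ be the units of the simple summands of $J_e$. Then $\operatorname{tr}(u^2)=0$ and $\operatorname{tr}(ue_i)=0$ for all $u\in L$. Thus $L$ is totally isotropic for the trace form, and it lies in $\langle e_1,\dots,e_t\rangle^\perp$. The trace form is nondegenerate on this space, which has dimension $m-t$. Hence $m-b-1\le(m-t)/2$. ∎

**Proposition 4.3.** *Let $f$ and $E$ be as in Proposition 4.1. If $E^*$ has a nonzero tame spectral datum, then there is a tangent vector $v\neq0$ with*
$$
q(v)\le b+c\qquad\text{and}\qquad m(v)+t(v)\le 2b+2 .
$$

*Proof.* Let $(s_1,\dots,s_r)$ be the datum. Choose a point $y$ at which it is nonzero and at which Proposition 4.1 applies to every $s_k$. Some root at $y$, say $\alpha_1$, is nonzero. Lemma 4.2 gives $v\in E_y$ with $\alpha_1(v)=1$ and $m(v)+t(v)\le2b+2$.

The polynomial $\prod_i(T-\alpha_i(v))$ is not $T^r$, so $s_k(v)\ne0$ for some $k$. Hence $q(v)\le b+c$. ∎

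*Proof of Theorem A(1).* Take $E=T_Y$, so that $b=c$. A nonzero spectral datum gives a vector with $\max\{q(v),m(v)+t(v)-2\}\le2c$. Thus $c\ge c_0$. ∎

The same proof applies to tame spectral data when $Y$ is not projective.

*Proof of Theorem B(1).* Take $E=f^*T_X$, so that $b=0$. A nonzero tame spectral datum gives a vector with $m(v)+t(v)\le2$ and $q(v)\le c$. The first inequality says that $v$ has rank one. Hence $d=n-c\le n-q(v)\le d_0$. ∎

*Proof of Theorem C.* The identity map of $X$ is generic by Borel's density theorem, and $n>d_0$. By Theorem B(1), it suffices to show that every holomorphic section $s\neq0$ of $\operatorname{Sym}^k\Omega^1_X$ is tame. This is a form of Koecher's principle, and we include a proof.

Let $\tau$ be a section of the very ample bundle on $X^*$ from §2.3. On $X$ it is a pluricanonical form, and $|\tau|$ is tame. On $X\cap\{\tau\ne0\}$, the form $-i\partial\bar\partial\log|\tau|$ is a positive multiple of the Kähler–Einstein form.

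The curvature of $\operatorname{Sym}^k\Omega^1_X$ is bounded. So for large $C$, the function $\log|s|-C\log|\tau|$ is plurisubharmonic on $X\cap\{\tau\neq0\}$. On a normal complex space, plurisubharmonic functions extend across analytic subsets of codimension at least two [GR]. Hence $|s|=O(|\tau|^C)$ near each point of $X^*$ at which $\tau$ does not vanish. Since $X^*$ is compact and the sections $\tau$ have no common zero, $s$ is tame. ∎

## 5. Proof of Theorem A(2)

We first recall the spectral cover. Let $(s_1,\dots,s_r)$ be a nonzero algebraic spectral datum for a Hermitian algebraic bundle $F$ on $Y$. Its roots form the closed algebraic subset
$$
\{\alpha^r-s_1\alpha^{r-1}+\dots+(-1)^rs_r=0\}
$$
of the total space of $F$. Evaluating on unit vectors and using the usual bound for the roots of a polynomial gives
$$
|\alpha|\le2\max_k|s_k|^{1/k}. \tag{7}
$$
So this subset is finite over $Y$. Some irreducible component dominates $Y$ and is not contained in the zero section. We call it a *spectral cover*. It carries a nonzero tautological section $\alpha$ of the pullback of $F$.

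**Lemma 5.1.** *Let $\pi:Z\to Y$ be a surjective morphism of smooth projective varieties of the same dimension $d$. If $A$ is an ample vector bundle on $Y$ of rank less than $d$, then $H^1(Z,\pi^*A^*)=0$.*

*Proof.* We use $\mathbb Q$-twists as in [La, §6.2]. Replacing $Z$ by a smooth birational model over it does not change the group in question.

Choose an ample $\mathbb Q$-divisor $H$ on $Y$ such that $A\langle-H\rangle$ is ample. The divisor $\pi^*H$ is nef and big. By Kodaira's lemma, after blowing up $Z$, there is an effective $\mathbb Q$-divisor $B$ with simple normal crossing support and coefficients less than $1$ such that $\pi^*H-B$ is ample. Then $\pi^*A\langle-B\rangle$ is a nef $\mathbb Q$-twisted bundle twisted by an ample class, so it is ample.

Kawamata's covering lemma [La, Proposition 4.1.12] gives a finite surjection $\sigma:Z'\to Z$ such that $Z'$ is smooth and $B'=\sigma^*B$ is integral. The bundle $A'=\sigma^*\pi^*A\otimes\mathcal O(-B')$ is ample.

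Le Potier's theorem [La, Theorem 7.3.5] gives $H^i(Z',K_{Z'}\otimes A')=0$ for $i\ge\operatorname{rank}A'$. Taking $i=d-1$ and applying Serre duality, we obtain
$$
0=H^1(Z',A'^*)=H^1\bigl(Z,\pi^*A^*\otimes\sigma_*\mathcal O(B')\bigr).
$$

The trace of a local section of $\sigma_*\mathcal O(B')$ has order greater than $-1$ along every prime divisor of $Z$, so it is regular. The normalized trace therefore splits the inclusion $\mathcal O_Z\subset\sigma_*\mathcal O(B')$. The lemma follows. ∎

We also use the following consequence of the André–Deligne monodromy theorem [An; Mo, §§3.6–3.7 and 4]. If $f$ is not generic, then after replacing $Y$ by a finite étale cover, a lift of $f$ to universal covers takes values in a proper, monodromy-invariant, totally geodesic complex submanifold of $\mathcal D$.

**Lemma 5.2.** *If $Y$ is projective and the normal bundle $\mathcal N_f$ is ample, then $f$ is generic.*

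*Proof.* Suppose not, and pass to a finite étale cover as above. The totally geodesic submanifold gives a holomorphic orthogonal splitting $f^*T_X=T'\oplus T''$, with $T_Y\subset T'$ and $T''\ne0$.

As a quotient of $\mathcal N_f$, the bundle $T''$ is ample. As a subbundle of the Griffiths seminegative bundle $f^*T_X$, it has nonpositive degree on every curve. This is a contradiction. ∎

*Proof of Theorem A(2).* By Lemma 5.2, $f$ is generic. Suppose that $\mathcal S_Y\ne0$. Let $\pi:Z\to Y$ be a resolution of a spectral cover, with tautological section $0\neq\alpha\in H^0(Z,\pi^*\Omega^1_Y)$. Consider the exact sequence
$$
0\to\pi^*\mathcal N_f^*\to\pi^*f^*\Omega^1_X\to\pi^*\Omega^1_Y\to0 .
$$
Lemma 5.1, applied to each summand of $\mathcal N_f$, gives $H^1(Z,\pi^*\mathcal N_f^*)=0$. So $\alpha$ lifts to a nonzero section $\tilde\alpha$ of $\pi^*f^*\Omega^1_X$.

Let $Z^0\subset Z$ be the dense Zariski open set where $\pi$ is étale. Then $f\circ\pi:Z^0\to X$ is a generic immersed subvariety of dimension $d>d_0$. The section $\tilde\alpha|_{Z^0}$ is a nonzero bounded spectral datum of length one. This contradicts Theorem B(1). ∎

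## 6. Proof of Theorem B(2)

Here we assume nothing about monodromy, so we use Lemma 3.1 but not Theorem 3.2.

Suppose that $f^*\Omega^1_X$ has a nonzero tame spectral datum. Replace $Y$ by a dense Zariski open subset of a spectral cover that is étale over $Y$. By (7), we then have a nonzero tame algebraic section $\alpha$ of $f^*\Omega^1_X$. We must show that $c\ge q_1-q_2$.

Let $\mathcal C\subset f^*\Omega^1_X=f^*\mathfrak p^-$ be the bundle of rank-one covectors. Since $\mathcal D$ is irreducible, its fibres are smooth irreducible cones that span $\mathfrak p^-$. For $(y,\beta)\in\mathcal C$, put
$$
V_{y,\beta}=\{\xi\in T_yY:[\xi,\beta]=0\}=T_yY\cap N_{\bar\beta}.
$$
The bracket is a holomorphic bundle map. So these spaces form a holomorphic vector bundle $V$ on the dense open subset $\mathcal C^0\subset\mathcal C$ where their dimension is minimal. Its rank is at least $q_1-c$.

Apply Lemma 3.1 to
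$$
W=\{v\in f^*T_X:\ \operatorname{rank}v=1,\ \alpha(v)=1\}.
$$
This variety is smooth and connected, being isomorphic to a nonempty Zariski open subset of the projectivized bundle of rank-one vectors. The function $1/|v|\le|\alpha|$ is tame.

Tangent vectors to $W$ satisfy $(\nabla_\xi\alpha)(v)+\alpha(\eta)=0$. By (3), the kernel of $\Theta|_W$ at $v$ consists of the pairs
$$
\bigl(\xi,\ -(\nabla_\xi\alpha)(v)\,v\bigr),\qquad \xi\in T_yY\cap N_v .
$$
Lemma 3.1(b), together with homogeneity and continuity, therefore gives
$$
(\nabla_\xi\alpha)(\bar\beta)=0\qquad\text{for all }(y,\beta)\in\mathcal C^0\text{ and }\xi\in V_{y,\beta}. \tag{8}
$$

Let $\xi(y,\beta)$ be a local holomorphic section of $V$. For fixed $y$, the function
$$
(\beta,\beta')\longmapsto(\nabla_{\xi(y,\beta)}\alpha)(\overline{\beta'})
$$
is holomorphic in $\beta$ and antiholomorphic in $\beta'$. By (8) it vanishes on the diagonal, so it vanishes identically near the diagonal. Any nonempty open subset of the rank-one cone spans the whole space. Hence $\nabla_{\xi(y,\beta)}\alpha=0$.

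Now compose with local holomorphic sections of $\mathcal C^0\to Y$. We find that every vector of $V_{y,\beta}$ extends to a local holomorphic vector field $\xi$ on $Y$ with $\nabla_\xi\alpha\equiv0$. We also have $\nabla_{\bar\xi}\alpha=0$, and the vector fields $\xi$ and $\bar\xi$ commute. So $R(\xi,\bar\xi)\alpha=0$. By the curvature formula, $\xi\in N_{\bar\alpha}$. Thus
$$
V_{y,\beta}\subset N_{\bar\alpha(y)}\cap N_{\bar\beta}\qquad\text{for }(y,\beta)\in\mathcal C^0. \tag{9}
$$

Fix a general point $y$, so that $\alpha(y)\ne0$. We claim that the right side of (9) has dimension at most $q_2$ for general $\beta$. This is clear if $\alpha(y)$ has rank at least $2$.

If $\alpha(y)$ has rank one, choose $\beta$ of rank one such that $\alpha(y)+\beta$ has rank two. For this $\beta$ the intersection lies in $N_{\bar\alpha(y)+\bar\beta}$, which has dimension $q_2$. The claim follows by semicontinuity.

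Therefore $q_1-c\le\operatorname{rank}V\le q_2$. ∎

## 7. Sharpness and limitations

**The threshold $n/2$.** *Every compact $X$ admits a generic immersed projective subvariety $Y$ of dimension $\lfloor n/2\rfloor$, with ample normal bundle, such that $\mathcal S^1_Y\ne0$.*

Choose a finite morphism $X\to\mathbb P^n$ and an abelian variety $A$ of dimension $\lfloor n/2\rfloor$. General projection gives an immersion $A\to\mathbb P^n$. Its normal bundle is ample, being a quotient of the pullback of $T_{\mathbb P^n}$. By Kleiman's theorem, a general translate of this immersion is transverse to $X\to\mathbb P^n$.

Let $Y$ be a connected component of the fibre product $X\times_{\mathbb P^n}A$. Then $Y\to X$ is an immersion with ample normal bundle, and it is generic by Lemma 5.2. Since $Y\to A$ is finite and surjective, $H^0(Y,\Omega^1_Y)\ne0$.

So, for ample normal bundles, the condition $d>n/2$ from Theorem A(2) is optimal whenever $d_0\le n/2$. This includes all polydiscs, the Siegel spaces with $g\ge3$, and type $\mathrm I_{p,p}$ with $p\ge4$. The example also shows that, for the three families in the table, the bound in Theorem A(1) has the optimal order of growth in $n$.

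**Polydiscs.** The condition $d>d_0=1$ in Theorem B(1) is optimal. On a compact curve, $f^*\Omega^1_X$ has a line bundle summand $L$ of positive degree. A nonzero section $s$ of $L^r$ gives the spectral datum $(0,\dots,0,s)$.

**Siegel spaces.** The condition $c<g-1$ in Theorem B(2) is optimal. With level-$3$ structures, the immersion $\mathcal A_1\times\mathcal A_{g-1}\to\mathcal A_g$ has codimension $g-1$. The cotangent bundle of the first factor is an orthogonal holomorphic summand of $f^*\Omega^1_{\mathcal A_g}$. A nonzero modular form of weight $2$ gives a tame section of it.

**What is not proved.** I do not know whether $c_0$ in Theorem A(1) can be improved, or whether $d_0$ is optimal for every domain. For Lie balls $d_0=n-1$, and the only new case the theorems give there is that of non-uniform lattices. The question raised in [HLM] about Kottwitz ball quotients, which have rank one, is not addressed here.
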